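\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}

\title{Payoff characterizations of two-step flow methods for all generalized coalition configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two-step flow methods are the Owen-type values defined by Algaba, R\'emila and Solal for games with generalized coalition configuration. We characterize them by axioms on payoffs, allowing arbitrary overlaps and arbitrary restrictions on cooperation, and we determine when the two steps are unique. We show that the earlier characterization by axioms on flows is valid exactly when the configuration has one element or all its set systems are regular. In all other cases no axioms on flows can characterize the class. Next, we replace our axioms by a single one, which involves two games at a time. One game is not enough in general. Finally, we characterize the methods whose first step is a lottery over orders. With $n$ agents, the corresponding axiom needs $n-1$ games, and this number is optimal.
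\end{abstract}

\section{Introduction}

A generalized coalition configuration consists of possibly overlapping coalitions, here called blocks, that cover a finite set of agents, together with a family of feasible coalitions inside each block. Building on Albizuri et al.\ \cite{AAZ}, Algaba, R\'emila and Solal \cite{ARS} introduced these structures and studied games that give a worth to each choice of one feasible coalition per block. They extended results of Weber \cite{Weber} and Aguilera et al.\ \cite{ADE} by showing that Linearity, Efficiency and the Null agent axiom characterize the flow methods. They then adapted the procedure of Owen \cite{Owen}: a first flow method divides the worth among the blocks, and one further flow method per block divides the block's share among its members. The outcome is a two-step flow method. According to Theorem 5 of \cite{ARS}, a flow method is of this kind if and only if its flow satisfies two axioms, Null flow for non-relevant directed edges and Flow proportionality.

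A flow, however, does not record how agents who enter together divide their joint contribution. For this reason the statement needs an additional hypothesis (Example \ref{ex}), and it leaves the general case unsettled. We settle that case and obtain the following results.

Firstly, Theorem \ref{main} characterizes the two-step flow methods on every generalized coalition configuration. Its axioms bear on payoffs only. Two of them are counterparts of the flow axioms of \cite{ARS}. The third concerns the blocks that can only form all at once. The theorem also says when the two steps can be recovered uniquely from the value.

Secondly, we show why axioms of this form are needed. By Theorem \ref{flows}, the characterization of \cite{ARS} holds if there is one block or if all set systems are regular. On every other configuration, no property of flows distinguishes the two-step flow methods. Theorem \ref{closed} determines the configurations on which equations between payoffs can do so.

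Thirdly, we look for a single axiom. If the blocks negotiate one after another, each order of the blocks produces a payoff vector. We ask the actual payoff vector to be a weighted average of these, with weights that may depend on the game. By Theorem \ref{two}, it suffices that any two games admit common real weights, whereas one game at a time does not suffice in general. For regular set systems, a condition on one agent in one game is enough. Theorem \ref{lottery} treats nonnegative weights, for which the optimal number of games is $n-1$.

For partitions with unrestricted cooperation, nonsymmetric relatives of the Owen value have been axiomatized by Levy and McLean \cite{LM}, McLean \cite{McLean} and Besner \cite{Besner}. Asking whether a linear map belongs to a family as soon as it agrees with a member of the family on any $k$ vectors is the $k$-reflexivity problem of operator theory (Azoff \cite{Azoff}; see Shehada \cite{Shehada} for convex families). Lemma \ref{dual} below is the usual duality of that subject.

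Section \ref{prelim} collects facts on set systems and flows. Section \ref{games} recalls the model and the two-step procedure. Section \ref{char} proves the main characterization. Section \ref{limits} studies the reach of axioms on flows and of equations. Sections \ref{single} and \ref{random} contain the characterizations by a single axiom, and Section \ref{concl} gives closing remarks.

\section{Preliminaries}\label{prelim}

\subsection{Set systems and digraphs}

Let $N=\{1,\dots,n\}$, $n\ge2$, be the set of agents, and let $\e_i$, $i\in N$, be the unit vectors of $\R^N$. A {\bf normal set system} on a nonempty set $P\subseteq N$ is a family of subsets of $P$ containing $\emptyset$ and $P$. Its other members are called {\bf intermediate}. Its {\bf digraph} has an edge $(K,K')$ whenever $K'$ covers $K$ for inclusion within the family. The agents of $K'\setminus K$ {\bf enter} on this edge. An {\bf atom} is a member covering $\emptyset$. The system is {\bf regular} \cite{LG} if exactly one agent enters on each edge.

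Consider an acyclic digraph with one source and one sink. A {\bf unitary flow} is a real function on its edges such that the total leaving the source is $1$, and inflow equals outflow at each vertex other than the source and the sink. Negative values are allowed.

\subsection{Flows on the hypercube}

Let $M=\{1,\dots,m\}$. For $q\notin S\subseteq M$, write $(S,q)$ for the edge from $S$ to $S\cup q$ of the hypercube $2^M$. Its {\bf direction} is $q$, and $H$ denotes the set of all these edges. A TU-game on $M$ is a function $w:2^M\to\R$ with $w(\emptyset)=0$. For nonempty $U\subseteq M$, the unanimity game $u_U$ is the indicator of the supersets of $U$, and $d_U(w)=\sum_{S\subseteq U}(-1)^{|U\setminus S|}w(S)$ is the coordinate of $w$ on $u_U$ in the basis of unanimity games. For $a:H\to\R$, put
$$\psi^a_q(w)=\sum_{S\subseteq M\setminus q}a(S,q)\bigl(w(S\cup q)-w(S)\bigr).$$
For a linear order $\pi$ on $M$, let $S_\pi(q)$ be the set of predecessors of $q$. The {\bf path flow} $a^\pi$ is the indicator of the edges $(S_\pi(q),q)$, $q\in M$. We use four standard facts.

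\begin{itemize}
\item[(F1)] The function $a$ is a unitary flow if and only if $\sum_q\psi_q^a(w)=w(M)$ for all $w$. To see this, let $w$ be the indicator of a vertex. Taking $w=u_{\{q\}}$ shows that a unitary flow satisfies $\sum_Sa(S,q)=1$ for each $q$.

\item[(F2)] The number $\psi^a_q(u_U)$ is $0$ if $q\notin U$, and is $\sum_{U\setminus q\subseteq S\subseteq M\setminus q}a(S,q)$ if $q\in U$. By M\"obius inversion, the numbers $\psi^a_q(u_U)$, $U\ni q$, can be prescribed freely and determine $a(\cdot,q)$.

\item[(F3)] By path decomposition, the nonnegative unitary flows form the convex hull of the path flows. Since the average of all path flows is positive on $H$, the unitary flows form their affine hull.

\item[(F4)] Let $\kappa\in\R^M$ have zero sum and vanish outside $U$. Define $c=c^{U,\kappa}$ by $c(S,q)=(-1)^{|U|-|S|-1}\kappa_q$ if $S\cup q\subseteq U$, and $c(S,q)=0$ otherwise. Then $\psi_q^c=\kappa_qd_U$. By (F1), adding $c$ to a unitary flow gives a unitary flow.
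\end{itemize}

\section{Games, flow methods and two-step flow methods}\label{games}

The model is that of \cite{ARS}. Fix nonempty {\bf blocks} $P_1,\dots,P_m$ with union $N$. Each $P_q$ carries a normal set system $\F_q$ with digraph $\Gamma_q$. We call the block $P_q$, and its index $q$, {\bf solid} if $\F_q=\{\emptyset,P_q\}$ and {\bf divisible} otherwise. Let $T$ and $D$ be the sets of solid and divisible indices.

A {\bf profile} is an element $\K=(K_1,\dots,K_m)$ of $\F=\prod_q\F_q$. The {\bf product digraph} on $\F$ has an edge whenever one coordinate $q$ moves along an edge of $\Gamma_q$, and the same agents enter on both edges. A {\bf game} is a function $v:\F\to\R$ vanishing at $(\emptyset,\dots,\emptyset)$. The games form a vector space $\G$, and a {\bf value} is a map $\Phi:\G\to\R^N$. Write $\Delta_ev$ for the increment of $v$ along the edge $e$. Agent $i$ is {\bf null} in $v$ if $\Delta_ev=0$ whenever $i$ enters on $e$.

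A value is a {\bf flow method} if there are real coefficients $\lambda_i(e)$ such that
$$\Phi_i(v)=\sum_{e:\ i\text{ enters on }e}\lambda_i(e)\,\Delta_ev$$
and such that $\Lambda(e)=\sum_{i\text{ entering on }e}\lambda_i(e)$ is a unitary flow. We then say that $\Phi$ {\bf induces} $\Lambda$. The coefficients need not be unique, so a value may induce several flows.

By Theorems 1 and 2 of \cite{ARS}, a value is a flow method if and only if it satisfies {\bf Linearity}, {\bf Efficiency} ($\sum_i\Phi_i(v)=v(P_1,\dots,P_m)$) and the {\bf Null agent axiom} ($\Phi_i(v)=0$ if $i$ is null in $v$). This applies in particular to a single block, a case due to \cite{ADE}. We use no other result of \cite{ARS}.

\medskip
\noindent{\bf Notation.} For $S\subseteq M$, the {\bf corner} $\K_S$ has coordinate $P_r$ for $r\in S$ and $\emptyset$ elsewhere. The {\bf quotient} of $v$ is the TU-game $\bar v(S)=v(\K_S)$. Every TU-game on $M$ is a quotient. For $(S,q)\in H$ and $K\in\F_q$, let $\langle S,q,K\rangle$ be $\K_S$ with coordinate $q$ replaced by $K$. These profiles, which are those with at most one intermediate coordinate, are called {\bf relevant}.

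A {\bf $q$-game} is a function $f:\F_q\to\R$ with $f(\emptyset)=0$. We identify it with the game $\K\mapsto f(K_q)$. The {\bf section} of $v$ at $(S,q)\in H$ is the $q$-game
$$v_{S,q}(K)=v(\langle S,q,K\rangle)-v(\K_S).$$
For nonempty $K\in\F_q$, the $q$-game $1_{q,K}$ is the indicator of $K$. For intermediate $K$, the game $1_{S,q,K}$ is the indicator of the single profile $\langle S,q,K\rangle$.

\medskip
The two-step procedure uses a flow method for TU-games on $M$, that is, a map $\psi^a$ with $a$ a unitary flow on $H$, called the {\bf upper flow}. It also uses, for each $q$, a flow method $\Phi^q$ for $q$-games, called a {\bf lower method}, which we extend by zero outside $P_q$. The worth of $K\in\F_q$ in the lower game of $q$ is what $\psi^a$ gives to $q$ when $K$ takes the place of $P_q$ in the quotient. This amount is $\sum_Sa(S,q)v_{S,q}(K)$. Each agent collects its payoffs from all the lower games. The resulting {\bf two-step flow method} is therefore
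\begin{equation}\label{twostep}
\Phi(v)=\sum_{(S,q)\in H}a(S,q)\,\Phi^q(v_{S,q}).
\end{equation}

For any flow method $\Phi$ and any function $b:H\to\R$, define the linear value
$$\Phi[b](v)=\sum_{(S,q)\in H}b(S,q)\,\Phi(v_{S,q}).$$
Sections only involve relevant profiles, and $1_{S,q,K}$ has just one nonzero section. Hence
\begin{equation}\label{dirac}
\Phi[b](v)=0\ \text{ if $v$ vanishes on relevant profiles},\qquad
\Phi[b](1_{S,q,K})=b(S,q)\,\Phi(1_{q,K}).
\end{equation}

\begin{lemma}\label{fix}
\begin{enumerate}
\item A two-step flow method is a flow method, and its lower method $\Phi^q$ is its restriction to $q$-games.
\item Let $\Phi$ be a flow method and $a:H\to\R$ any function. Then $\Phi=\Phi[a]$ if and only if $a$ is a unitary flow and $\Phi$ is a two-step flow method with upper flow $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Point 1.} Formula (\ref{twostep}) is linear, and it is efficient by (F1). An agent who is null in $v$ is null in all its sections and receives $0$. The sections of a $q$-game $f$ equal $f$ in direction $q$ and $0$ in the other directions. Thus $\Phi(f)=\Phi^q(f)$ by (F1).

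{\bf Point 2.} The ``if'' part follows from Point 1. Conversely, let $\Phi=\Phi[a]$. Summing over the agents gives $\bar v(M)=\sum_q\psi^a_q(\bar v)$, so $a$ is a unitary flow. The restriction of $\Phi$ to $q$-games gives $0$ to the agents outside $P_q$ and inherits the three axioms. It is thus a flow method on $\F_q$, and (\ref{twostep}) holds with these restrictions.
\end{proof}

\section{Characterization of two-step flow methods}\label{char}

We begin with an example showing that the flow does not carry enough information.

\begin{example}\label{ex}
Let $P_1=\{1,2\}$ and $P_2=\{3\}$ be solid, and put
$$\Phi_1(v)=\tfrac12\bar v(\{1\}),\qquad
\Phi_2(v)=\tfrac12\bigl(\bar v(M)-\bar v(\{2\})\bigr),\qquad
\Phi_3(v)=\tfrac12\bar v(\{2\})+\tfrac12\bigl(\bar v(M)-\bar v(\{1\})\bigr).$$
This flow method puts flow $1/2$ on each of the four edges. So does the two-step flow method that applies the Shapley value to the quotient and splits each block's share equally. Yet in (\ref{twostep}) the payoffs of agents 1 and 2 are fixed multiples of $\psi_1^a(\bar v)$, whereas $\Phi_1$ and $\Phi_2$ are linearly independent. Hence $\Phi$ is not a two-step flow method.
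\end{example}

Our third axiom uses games that isolate what an agent earns through solid blocks. For $q\in D$ and $i\in N$, let $g_q^i$ be the $q$-game equal to $0$ at $\emptyset$ and at the atoms containing $i$, and to $1$ elsewhere. (The same set of coalitions appears in Lemma 3 of \cite{ARS}.) Since $P_q$ is not an atom, $g^i_q(P_q)=1$. Moreover, $i$ is null in $g^i_q$: if $i$ enters on $(K,K')$, both worths are $0$ when $K=\emptyset$, and both are $1$ otherwise.

For $q\in T$, put $g_q^i=1_{q,P_q}$. For nonempty $U\subseteq M$, the product $g_U^i=\prod_{q\in U}g_q^i$ is a game with quotient $u_U$, in which $i$ contributes nothing through divisible blocks. Given a value $\Phi$, put
$$x^U=\bigl(\Phi_i(g^i_U)\bigr)_{i\in N},\qquad\qquad \theta^r=\Phi(1_{r,P_r})\quad(r\in T).$$
The {\bf sharing vector} $\theta^r$ tells how a solid block divides a unit that it produces alone. For a flow method, it vanishes outside $P_r$ and has sum $1$. Conversely, every such vector defines a lower method on $P_r$.

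\medskip
\noindent{\bf Relevance.} If $v$ vanishes on all relevant profiles, then $\Phi(v)=0$.

\medskip
\noindent{\bf Payoff proportionality.} For all $q\in D$, all $S,S'\subseteq M\setminus q$, all intermediate $K,L\in\F_q$ and all $i,j\in N$,
$$\Phi_i(1_{S,q,K})\,\Phi_j(1_{S',q,L})=\Phi_i(1_{S',q,K})\,\Phi_j(1_{S,q,L}).$$

\noindent{\bf Solid sharing.} For each nonempty $U\subseteq M$, the vector $x^U$ is a linear combination of the vectors $\theta^r$, $r\in U\cap T$.

\medskip
The second axiom says that the blocks already formed affect the scale of the transfers inside $P_q$, but not their proportions. The third says that solid blocks divide the proceeds of a joint project as they divide their own.

\begin{theorem}\label{main}
On any generalized coalition configuration, a value is a two-step flow method if and only if it satisfies Linearity, Efficiency, the Null agent axiom, Relevance, Payoff proportionality and Solid sharing.

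Its lower methods, and its upper flow in the divisible directions, are then unique. The whole upper flow is unique if and only if the family $(\theta^r)_{r\in T}$ is linearly independent.
\end{theorem}

The proof uses two lemmas.

\begin{lemma}\label{nonzero}
Let $\Phi$ be a flow method, $q\in D$, and $f^i=1_{q,P_q}-g^i_q$ for $i\in N$. Then $\sum_i\Phi_i(f^i)=1$. In particular, $\Phi(1_{q,L})\neq0$ for some intermediate $L$.
\end{lemma}

\begin{proof}
Since $i$ is null in $g_q^i$, we have $\Phi_i(f^i)=\Phi_i(1_{q,P_q})$, and these numbers add up to $1$. Each $f^i$ vanishes at $P_q$, so it is a combination of the games $1_{q,L}$ with $L$ intermediate.
\end{proof}

\begin{lemma}\label{split}
Let $\Phi$ be a flow method satisfying Relevance.
\begin{enumerate}
\item Payoff proportionality holds if and only if there are numbers $a(S,q)$, for $(S,q)\in H$ with $q\in D$, such that
\begin{equation}\label{scale}
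\Phi(1_{S,q,K})=a(S,q)\,\Phi(1_{q,K})\qquad\text{for all intermediate }K\in\F_q.
\end{equation}
These numbers are unique.
\item Assume (\ref{scale}), and let $R$ be the linear map on TU-games defined by $R(u_U)=x^U$. If $b:H\to\R$ agrees with $a$ in the divisible directions, then for all $v\in\G$,
\begin{equation}\label{rest}
\Phi(v)-\Phi[b](v)=R(\bar v)-\sum_{r\in T}\psi^b_r(\bar v)\,\theta^r.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Point 1.} Clearly (\ref{scale}) implies Payoff proportionality, and uniqueness follows from Lemma \ref{nonzero}. Conversely, the games $1_{q,K}$ and $\sum_{S'}1_{S',q,K}$ agree on relevant profiles, so they have the same payoffs. Summing the proportionality identity over $S'$ therefore gives
$$\Phi_i(1_{S,q,K})\,\Phi_j(1_{q,L})=\Phi_i(1_{q,K})\,\Phi_j(1_{S,q,L}).$$
By Lemma \ref{nonzero}, we can fix $j$ and $L$ with $\Phi_j(1_{q,L})\ne0$. Then (\ref{scale}) holds with $a(S,q)=\Phi_j(1_{S,q,L})/\Phi_j(1_{q,L})$.

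{\bf Point 2.} Let $a_D$ equal $a$ in the divisible directions and $0$ in the others. By Relevance, (\ref{dirac}) and (\ref{scale}), the map $\Phi-\Phi[a_D]$ vanishes on the indicator of every profile that is not a corner. So it is a linear function of $\bar v$.

We compute its coordinate $i$ at $u_U$ by using the game $g^i_U$. A section of this game in a divisible direction $q$ is $0$ or $g_q^i$, and $i$ is null in both. Hence $\Phi[a_D]$ gives $0$ to $i$, and the coordinate equals $x_i^U$. This proves that
$$\Phi(v)-\Phi[a_D](v)=R(\bar v).$$
Finally, for $r\in T$ we have $\Phi(v_{S,r})=(\bar v(S\cup r)-\bar v(S))\,\theta^r$, which yields (\ref{rest}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi$ be a two-step flow method with upper flow $a$. By Lemma \ref{fix}, it is a flow method and $\Phi=\Phi[a]$. Then (\ref{dirac}) gives Relevance and (\ref{scale}), hence Payoff proportionality. Taking $b=a$ and $\bar v=u_U$ in (\ref{rest}) gives
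\begin{equation}\label{system}
x^U=\sum_{r\in U\cap T}\psi^a_r(u_U)\,\theta^r\qquad\text{for all nonempty }U\subseteq M,
\end{equation}
so Solid sharing holds.

Conversely, let $\Phi$ satisfy the six axioms. Lemma \ref{split} defines $a$ in the divisible directions. By Solid sharing and (F2), we can choose $a$ in the solid directions so that (\ref{system}) holds. For $b=a$, the right-hand side of (\ref{rest}) then vanishes on all unanimity games, and hence identically. Thus $\Phi=\Phi[a]$, and Lemma \ref{fix} shows that $\Phi$ is a two-step flow method.

The lower methods are unique by Lemma \ref{fix}. We have also shown that the upper flows of $\Phi$ are exactly the solutions $a$ of (\ref{scale}) and (\ref{system}). Equation (\ref{scale}) determines the divisible directions. By (F2), equation (\ref{system}) determines the solid directions if and only if $(\theta^r)_{r\in U\cap T}$ is independent for every $U$, or equivalently for $U=M$.
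\end{proof}

\begin{remark}\label{sep}
Call the solid blocks {\bf separated} if any two of them are disjoint or are the same singleton. For a flow method, $x_i^U=0$ unless $i\in P_r$ for some $r\in U\cap T$, since otherwise $i$ is null in $g^i_U$. With separated solid blocks, Solid sharing is therefore equivalent to
\begin{equation}\label{quad}
x_i^U=\theta_i^r\sum_{j\in P_r}x_j^U\qquad\text{for all }U,\ r\in U\cap T,\ i\in P_r.
\end{equation}
This equation is trivial when $|P_r|=1$. So Solid sharing can be omitted from Theorem \ref{main} if every solid block is a singleton, and in particular if all set systems are regular.
\end{remark}

\section{The reach of axioms on flows and of equations}\label{limits}

For an edge $e=(K,K')$ of $\Gamma_q$ and $S\subseteq M\setminus q$, let $e_S$ be the edge from $\langle S,q,K\rangle$ to $\langle S,q,K'\rangle$. We call these edges {\bf relevant}.\footnote{These are the edges to which the product formulas of \cite{ARS} apply. The verbal definition given there, that both endpoints be relevant, admits further edges when solid and divisible blocks coexist. Example \ref{ex} and Point 2 of Theorem \ref{flows} do not depend on the convention.} The two axioms of \cite{ARS} for a flow $\Lambda$ can be stated as follows.

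\medskip
\noindent{\bf Null flow for non-relevant directed edges.} The flow $\Lambda$ vanishes outside the relevant edges.

\medskip
\noindent{\bf Flow proportionality.} For each $q$, the matrix $(\Lambda(e_S))$, with rows indexed by $S\subseteq M\setminus q$ and columns by the edges $e$ of $\Gamma_q$, has rank at most one.

\begin{theorem}\label{flows}
\begin{enumerate}
\item If $m=1$ or all $\F_q$ are regular, a flow method is a two-step flow method if and only if it induces a flow satisfying these two axioms.
\item On every other configuration, there are two flow methods that induce exactly the same flows, one of which is a two-step flow method while the other is not.
\end{enumerate}
\end{theorem}

Unlike the other axioms of Theorem \ref{main}, Solid sharing is not given by equations. The next result shows that this cannot be avoided.

\begin{theorem}\label{closed}
If the solid blocks are separated, the two-step flow methods are defined, within the space of linear values, by finitely many equations of degree at most two. Otherwise they do not form a closed set, so no system of continuous equations or weak inequalities defines them.
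\end{theorem}

Both proofs use one perturbation. Take distinct $q,r\in M$ and an edge $e=(K,K')$ of $\Gamma_q$ on which two distinct agents $i,j$ enter. Put
$$\delta(v)=\Delta_{e_{\{r\}}}v-\Delta_{e_\emptyset}v,\qquad \Phi'(v)=\Phi(v)+\delta(v)(\e_i-\e_j).$$

\begin{lemma}\label{pert}
Let $\Phi$ be a two-step flow method. If $P_q$ and $P_r$ are both solid and intersect, assume that $\theta^q=\theta^r$. Then $\Phi'$ is a flow method inducing the same flows as $\Phi$, and it is not a two-step flow method.
\end{lemma}

\begin{proof}
To pass from $\Phi$ to $\Phi'$, or back, we change the coefficients of $i$ and $j$ by opposite amounts on two edges. This preserves the flow, and the first assertion follows.

The form $\delta$ vanishes on $s$-games for every $s\in M$, so $\Phi'[b]=\Phi[b]$ for all $b$. Suppose that $\Phi'$ is a two-step flow method, and let $c$ be an upper flow of $\Phi'$ minus an upper flow of $\Phi$. Then
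\begin{equation}\label{diff}
\Phi[c](v)=\delta(v)(\e_i-\e_j)\qquad\text{for all }v\in\G.
\end{equation}

{\bf Case (a): $q$ is divisible.} Let $t=c(\emptyset,q)$. Apply (\ref{diff}) and (\ref{dirac}) to the games $1_{\emptyset,q,L}$ and take linear combinations. For every $q$-game $f$ with $f(P_q)=0$, we get
$$t\,\Phi(f)=-\bigl(f(K')-f(K)\bigr)(\e_i-\e_j).$$
At least one of $K,K'$ is intermediate, so $t\ne0$. Now take $f=f^k$ from Lemma \ref{nonzero}, keep coordinate $k$, and sum over $k\in N$. This gives
$$t=-\bigl(f^i(K')-f^i(K)\bigr)+\bigl(f^j(K')-f^j(K)\bigr).$$
Neither $g_q^i$ nor $g_q^j$ changes along $e$, so the two brackets are equal. Hence $t=0$, a contradiction.

{\bf Case (b): $q$ is solid.} Here $\delta(v)=d_{\{q,r\}}(\bar v)$, which vanishes on all games $1_{S,s,L}$ with $L$ intermediate. By (\ref{dirac}) and Lemma \ref{nonzero}, $c$ vanishes in the divisible directions. Taking $\bar v=u_{\{q,r\}}$ in (\ref{diff}) gives $\e_i-\e_j=\alpha\theta^q+\beta\theta^r$ for some $\alpha,\beta$, the last term being absent if $r\in D$.

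If $P_r$ is solid and disjoint from $P_q$, the coordinates in $P_r$ show that $\beta=0$. If it is solid and meets $P_q$, then $\theta^r=\theta^q$. In every case $\e_i-\e_j$ is a multiple of $\theta^q$. This is impossible, because the former is nonzero with sum $0$ and the latter has sum $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flows}]
{\bf Point 1.} If $\lambda_i^q$ are coefficients of $\Phi^q$, the value (\ref{twostep}) has coefficients $a(S,q)\lambda_i^q(e)$ on $e_S$ and $0$ on non-relevant edges. The resulting flow satisfies both axioms, as observed in \cite{ARS}.

For the converse, note that when $m=1$ every flow method is a two-step flow method. Suppose that all $\F_q$ are regular and that $\Phi$ induces a flow $\Lambda$ satisfying both axioms. The coefficient of the only agent entering on an edge is the flow on that edge. The first axiom then gives Relevance, as well as
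$$\Phi_i(1_{S,q,K})=\sum_{e\text{ in }\Gamma_q:\ i\text{ enters on }e}\Lambda(e_S)\,\Delta_e1_{q,K}.$$
So the columns of the matrix $(\Phi_i(1_{S,q,K}))$, indexed by the pairs $(i,K)$, are combinations of the columns of $(\Lambda(e_S))$. Its rank is at most one, which is Payoff proportionality. Theorem \ref{main} and Remark \ref{sep} now apply.

{\bf Point 2.} There is an edge of some $\Gamma_q$ on which two agents enter, and there is an index $r\ne q$. Choose any two-step flow method, with the proviso that $\theta^q=\theta^r=\e_k$ for some $k\in P_q\cap P_r$ if these blocks are solid and intersect. Then apply Lemma \ref{pert}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
The first assertion follows from Theorem \ref{main} and (\ref{quad}). If the solid blocks are not separated, there are distinct $q,r\in T$ and agents $j\in P_q\cap P_r$ and $i\in P_q\setminus j$. Take a two-step flow method $\Phi$ with $\theta^q=\theta^r=\e_j$ and upper flow $a$. For $\varepsilon>0$, replace $\theta^q$ by $\e_j+\varepsilon(\e_i-\e_j)$, and replace $a$ by $a+c^{\{q,r\},\kappa}$ with $\kappa_q=-\kappa_r=1/\varepsilon$. By (F4), the new two-step flow method is
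$$v\longmapsto\Phi(v)+\bigl(d_{\{q,r\}}(\bar v)+\varepsilon\psi_q^a(\bar v)\bigr)(\e_i-\e_j).$$
As $\varepsilon\to0$ it tends to $\Phi'$, which is not a two-step flow method by Lemma \ref{pert}.
\end{proof}

\begin{remark}
None of the three new axioms of Theorem \ref{main} follows from the other five. Example \ref{ex} violates only Solid sharing. When there is no solid block, the value $\Phi'$ violates only Payoff proportionality. Finally, let $P_1=P_2=\{1,2\}$ and $\F_1=\F_2=\{\emptyset,\{1\},\{1,2\}\}$. The efficient value with $\Phi_1(v)=v(\{1\},\{1\})$ violates only Relevance.
\end{remark}

\section{Characterization by a single axiom}\label{single}

Suppose that the blocks negotiate in the order $\pi$, so that each block finds its predecessors complete and its successors empty. The game $v$ is then replaced by
$$v^\pi=\sum_{q\in M}v_{S_\pi(q),q},$$
in which the blocks no longer interact. The following axioms compare $v$ with the games $v^\pi$.

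\medskip
\noindent{\bf Order independence.} For each game $v$ and each agent $i$, if $\Phi_i(v^\pi)$ is the same for all $\pi$, then $\Phi_i(v)$ equals this common payoff.

\medskip
\noindent{\bf $k$-Compromise.} For any $k$ games, there are real weights $\alpha_\pi$ with sum $1$ such that $\Phi(v)=\sum_\pi\alpha_\pi\Phi(v^\pi)$ for each $v$ among these games.

\medskip
\noindent{\bf $k$-Lottery.} The same holds with nonnegative weights.

\medskip
The weights may depend on the games chosen. Order independence is the weakest of these axioms.

\begin{theorem}\label{two}
\begin{enumerate}
\item On any configuration, a flow method is a two-step flow method if and only if it satisfies $2$-Compromise.
\item One may replace $2$-Compromise by $1$-Compromise if no solid block with two or more agents meets another block, in particular if the blocks form a partition. One may not do so in general.
\item One may replace $2$-Compromise by Order independence if all $\F_q$ are regular.
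\end{enumerate}
\end{theorem}

Point 3 covers Owen's original setting, where the blocks form a partition, $\F_q=2^{P_q}$, and profiles are ordinary coalitions.

We need two lemmas. For a flow method, $\Phi(v^\pi)=\Phi[a^\pi](v)$. By (F3), $k$-Compromise thus says that on any $k$ games $\Phi$ agrees with $\Phi[b]$ for some unitary flow $b$, and $k$-Lottery says the same with $b\ge0$. For $y\in\R^N$, write $y\cdot\Phi$ for the linear form $v\mapsto\sum_iy_i\Phi_i(v)$ on $\G$.

\begin{lemma}\label{dual}
A flow method $\Phi$ satisfies $k$-Compromise if and only if, for all $y^1,\dots,y^k\in\R^N$, there is a unitary flow $b$ with $y^\ell\cdot\Phi=y^\ell\cdot\Phi[b]$ for every $\ell$. The same holds for $k$-Lottery with $b\geq0$. If $\Phi$ satisfies Order independence, then for each $i$ there is a unitary flow $b^i$ with $\Phi_i=\e_i\cdot\Phi[b^i]$.
\end{lemma}

\begin{proof}
Let $B$ be the set of unitary flows, or of nonnegative unitary flows. It is a polyhedron, so its linear images are closed and convex. By separation, a point lies in such an image if and only if each linear form takes at this point a value that it also takes on the image. Apply this to $b\mapsto(\Phi[b](v^\ell))_\ell$ and to $b\mapsto(y^\ell\cdot\Phi[b])_\ell$. Both sides of the claimed equivalence become the same statement: for all games $v^1,\dots,v^k$ and all vectors $y^1,\dots,y^k$, some $b\in B$ satisfies
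$$\sum_\ell y^\ell\cdot\Phi(v^\ell)=\sum_\ell y^\ell\cdot\Phi[b](v^\ell).$$

For the last assertion, as $b$ runs over the unitary flows, the numbers $\e_i\cdot\Phi[b](v)$ form either a single point or all of $\R$. Order independence says that this set contains $\Phi_i(v)$ for each $v$. Separation then gives $b^i$.
\end{proof}

Given a flow method $\Phi$, use Lemma \ref{nonzero} to fix, for each $q\in D$, an intermediate $L_q$ with $\Phi(1_{q,L_q})\ne0$. Call $y\in\R^N$ {\bf generic} if it is orthogonal to none of these vectors. Generic vectors are dense in $\R^N$.

\begin{lemma}\label{generic}
A flow method satisfying $1$-Compromise satisfies Relevance and (\ref{scale}). Moreover, if $y$ is generic and $y\cdot\Phi=y\cdot\Phi[b]$, then $b$ agrees with $a$ in the divisible directions.
\end{lemma}

\begin{proof}
By (\ref{dirac}), Relevance holds and $\Phi(1_{S,q,L_q})=a(S,q)\Phi(1_{q,L_q})$ for some number $a(S,q)$. Let $y$ be generic and let $y\cdot\Phi=y\cdot\Phi[b]$. Such a $b$ exists by Lemma \ref{dual}. Evaluating at $1_{S,q,L_q}$ gives $b(S,q)=a(S,q)$. Evaluating at $1_{S,q,K}$ then shows that the two sides of (\ref{scale}) have the same scalar product with $y$. By density, (\ref{scale}) holds.
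\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
A two-step flow method satisfies $\Phi=\Phi[a]$, and hence $k$-Compromise for every $k$. We turn to sufficiency.

{\bf Point 1.} By Lemmas \ref{generic} and \ref{split}, only Solid sharing has to be checked. Fix $U$, and let $y$ be orthogonal to $\theta^r$ for all $r\in U\cap T$. Apply Lemma \ref{dual} to the pair formed by $y$ and a generic vector. By Lemma \ref{generic}, the resulting flow $b$ agrees with $a$ in the divisible directions, so (\ref{rest}) applies. Its scalar product with $y$, at $\bar v=u_U$, reads
$$0=y\cdot x^U-\sum_{r\in U\cap T}\psi_r^b(u_U)\,y\cdot\theta^r=y\cdot x^U.$$
As this holds for every such $y$, the vector $x^U$ lies in the required span.

{\bf Point 2.} Under the stated condition the solid blocks are separated. By Lemma \ref{generic} and Remark \ref{sep}, it suffices to check (\ref{quad}) for a solid block $P_r$ that meets no other block. Let $\bar v=u_U$. For every $b$, the restriction of $\Phi[b](v)$ to $P_r$ is $\psi^b_r(u_U)\theta^r$. By $1$-Compromise, $\Phi(v)$ is thus a multiple of $\theta^r$ on $P_r$. So is $x^U=\Phi(v)-\Phi[a_D](v)$, and (\ref{quad}) follows.

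For the counterexample, let $P_1=\{1,2\}$ with $\F_1=2^{P_1}$, and let $P_2=\{1,3\}$ and $P_3=\{2,3\}$ be solid. Take a two-step flow method $\Phi$ with upper flow $a$ and with $\theta^2=(\frac12,0,\frac12)$, $\theta^3=(0,\frac12,\frac12)$. Put
$$\Psi(v)=\Phi(v)+d_M(\bar v)(\e_3-\e_1).$$
If agent 1 or agent 3 is null in $v$, then index 2 is null in $\bar v$, and $d_M(\bar v)=0$. Hence $\Psi$ is a flow method. It agrees with $\Phi$ on $q$-games for every $q$, so $\Psi[b]=\Phi[b]$ for all $b$. Passing from $\Phi$ to $\Psi$ adds $\e_3-\e_1$ to $x^M$. This vector lies outside the plane $x_1+x_2=x_3$ spanned by $\theta^2$ and $\theta^3$. Thus $\Psi$ violates Solid sharing.

Now let $y\in\R^3$. If $y_1=y_2$, then $y\cdot\Phi(f)=y_1f(P_1)$ for every $1$-game $f$. So, for $\kappa$ with zero sum, whenever $\kappa_1=0$ or $y_1=y_2$, (F4) gives
$$y\cdot\Phi[c^{M,\kappa}](v)=\Bigl(\kappa_1y_1+\kappa_2\frac{y_1+y_3}2+\kappa_3\frac{y_2+y_3}2\Bigr)d_M(\bar v).$$
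If $y_1=y_2$, take $\kappa=(-2,2,0)$. Otherwise take $\kappa=(0,t,-t)$ with $t=2(y_3-y_1)/(y_1-y_2)$. In both cases the bracket equals $y_3-y_1$, so $y\cdot\Psi=y\cdot\Psi[a+c^{M,\kappa}]$. By Lemma \ref{dual}, $\Psi$ satisfies $1$-Compromise.

{\bf Point 3.} Take the flows $b^i$ of Lemma \ref{dual}. By (\ref{dirac}), Relevance holds and
$$\Phi_i(1_{S,q,K})=b^i(S,q)\,\Phi_i(1_{q,K}).$$
Both sides vanish if $i\notin P_q$. To obtain (\ref{scale}), it remains to show that $b^i(S,q)=b^j(S,q)$ for $q\in D$ and $i,j\in P_q$.

Let $h_i$ be the $q$-game equal to $1$ on the coalitions containing $i$ and to $0$ on the others. By regularity, every agent other than $i$ is null in $h_i$, so $\Phi(h_i)=\e_i$. The $q$-game $f=h_i-h_j$ vanishes at $P_q$. Apply Efficiency to $v=\sum_Kf(K)1_{S,q,K}$, where $K$ runs over the intermediate coalitions:
$$0=\sum_{k\in N}\Phi_k(v)=\sum_{k\in N}b^k(S,q)\,\Phi_k(f)=b^i(S,q)-b^j(S,q).$$
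Theorem \ref{main} and Remark \ref{sep} complete the proof.
\end{proof}

Regularity cannot be omitted from Point 3. In Example \ref{ex}, $\Phi_1(v)$ and $\Phi_2(v)$ are the payoffs of agents 1 and 2 under the two opposite orders, and $\Phi_3(v)$ is the average of the two payoffs of agent 3. So Order independence holds there.

\section{Lotteries over the orders of the blocks}\label{random}

By (F3), a nonnegative upper flow means that the order of the blocks is drawn from a fixed probability distribution, as in the Owen value. Call a two-step flow method {\bf random-order} if it admits such an upper flow. When the blocks are the $n$ singletons, these are the random-order values of Weber \cite{Weber}.

\begin{theorem}\label{lottery}
\begin{enumerate}
\item On any configuration, a flow method is a random-order two-step flow method if and only if it satisfies $(n-1)$-Lottery.
\item If the distinct vectors among its sharing vectors are linearly independent, $1$-Lottery suffices. This is always the case when the solid blocks are separated.
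\item For each $n\ge3$, there is a configuration with a two-step flow method that satisfies $(n-2)$-Lottery and is not random-order.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Point 1.} If $\Phi=\Phi[a]$ with $a\geq0$, then $k$-Lottery holds for every $k$. Conversely, apply Lemma \ref{dual} to $\e_1,\dots,\e_{n-1}$. We get a unitary flow $b\ge0$ such that $\Phi$ and $\Phi[b]$ agree for $n-1$ agents. Both values are efficient, so $\Phi=\Phi[b]$, and Lemma \ref{fix} applies.

{\bf Point 2.} Let $y$ be generic. By Lemmas \ref{dual} and \ref{generic}, there is a unitary flow $b\ge0$ with $y\cdot\Phi=y\cdot\Phi[b]$, and it agrees with $a$ in the divisible directions. Thus $a\ge0$ in those directions, and (\ref{rest}) gives
\begin{equation}\label{lim}
y\cdot R=\sum_{r\in T}(y\cdot\theta^r)\,\psi_r^b.
\end{equation}
The nonnegative unitary flows form a compact set. Passing to the limit, we see that every $y\in\R^N$ satisfies (\ref{lim}) for some unitary flow $b\ge0$.

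Extend the distinct sharing vectors to a basis $z^1,\dots,z^n$ of $\R^N$, and write $\theta^r=z^{\ell(r)}$. Let $y^1,\dots,y^n$ be the dual basis, and let $b^\ell\geq0$ satisfy (\ref{lim}) for $y^\ell$. For $r\in T$, set $a(\cdot,r)=b^{\ell(r)}(\cdot,r)$. Then $a\ge0$ on $H$, and
$$R=\sum_{\ell}(y^\ell\cdot R)\,z^\ell=\sum_{r\in T}\psi_r^a\,\theta^r.$$
By (\ref{rest}), $\Phi=\Phi[a]$. Lemma \ref{fix} shows that $a$ is a unitary flow and an upper flow of $\Phi$. If the solid blocks are separated, distinct sharing vectors have disjoint supports and are therefore independent.

{\bf Point 3.} Let $m=n+1$, $P_q=\{q\}$ for $q\le n$, and $P_m=N$, all blocks being solid. Take $\theta^q=\e_q$ for $q\le n$ and $\theta^m=(1/n,\dots,1/n)$. Up to scale, the only linear relation among these vectors has coefficients $\kappa=(1,\dots,1,-n)$.

\emph{Construction.} Let $S'=M\setminus\{1,2\}$ if $m$ is even, and $S'=M\setminus\{1,2,3\}$ if $m$ is odd. Then $|S'|$ is even and positive, and each $r\in M\setminus\{1,3\}$ lies in exactly one of $\{2\}$ and $S'$. Consider the edges $e=(\{2\},1)$ and $e'=(S',1)$ of $H$. By parity, $c^{M,\kappa}$ equals $1$ on one of them and $-1$ on the other.

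Every other edge $(S,q)$ lies on a maximal path avoiding $e$ and $e'$. Indeed, a maximal path has only one edge of direction 1, which settles the case $q=1$. If $q\neq1$, put index 1 first when $1\in S$ and last otherwise.

Let $a^0$ be the average of the path flows avoiding $e$ and $e'$, and let $a^\pi$ be a path flow through $e$. Put
$$\varepsilon=\frac1{2m^2\,m!},\qquad a=(1+\varepsilon)a^0-\varepsilon a^\pi.$$
This unitary flow satisfies $a(e)=-\varepsilon$, $a(e')=0$, and $a\ge1/m!-\varepsilon$ on the other edges. Let $\Phi$ be the two-step flow method with upper flow $a$ and the above sharing vectors.

\emph{The method is not random-order.} Every proper subfamily of $(\theta^q)_{q\in M}$ is independent. By (\ref{system}), (F2) and (F4), each upper flow of $\Phi$ has the form $b=a+t\,c^{M,\kappa}$ with $t\in\R$. It therefore satisfies $b(e)+b(e')=-\varepsilon<0$.

\emph{The method satisfies $(n-2)$-Lottery.} Given $y^1,\dots,y^{n-2}\in\R^N$, let $W$ be the space of vectors $\eta\in\R^M$ such that $\sum_q\eta_q=0$ and $\sum_q\eta_q\,y^\ell\cdot\theta^q=0$ for all $\ell$. It contains $\kappa$ and has dimension at least $m-(n-1)=2$. So it contains a vector $\kappa'\ne0$ with $\kappa'_1=0$.

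Choose $r\in M\setminus\{1,3\}$ maximizing $|\kappa'_r|$. Since $\kappa'$ has zero sum, $|\kappa'_q|\le m|\kappa'_r|$ for all $q$, and in particular $\kappa'_r\ne0$. The vector $\eta=\kappa-(\kappa_r/\kappa'_r)\kappa'$ belongs to $W$ and satisfies
$$\eta_1=1,\qquad\eta_r=0,\qquad|\eta_q|\le n+nm<m^2\quad\text{for all }q.$$
By the choice of $S'$, the function $c^{M\setminus r,\eta}$ equals $\pm1$ on one of $e,e'$ and $0$ on the other. For a suitable sign and a suitable $t\in\{-1,0,1\}$, the function
$$c=\pm c^{M\setminus r,\eta}+t\,c^{M,\kappa}$$
thus satisfies $c(e)=1$, $c(e')=0$ and $|c|\le m^2+n\le 2m^2-1$. The unitary flow $b=a+\varepsilon c$ vanishes on $e$ and $e'$, and is at least $1/m!-2m^2\varepsilon=0$ elsewhere.

Finally, since $\eta,\kappa\in W$, (F4) gives $y^\ell\cdot\Phi[c]=0$. Hence $y^\ell\cdot\Phi=y^\ell\cdot\Phi[b]$ for all $\ell$, and Lemma \ref{dual} applies.
\end{proof}

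\begin{remark}
Nonnegativity in the second step can be imposed separately, because the lower methods are restrictions of $\Phi$. By Farkas' lemma, $\Phi^q$ admits nonnegative coefficients if and only if $\Phi_i(f)\ge0$ for each agent $i$ and each $q$-game $f$ that does not decrease along the edges on which $i$ enters. Adding this axiom to Theorem \ref{lottery} characterizes the two-step flow methods that are nonnegative at both steps.
\end{remark}

\section{Conclusion}\label{concl}

Whether a value arises from the two-step procedure can be decided from its payoffs on every generalized coalition configuration. Its flows suffice only when there is one block or all set systems are regular. Among flow methods, one axiom on pairs of games characterizes the class, and its nonnegative version on $n-1$ games characterizes the random-order subclass. Neither number can be lowered in general.

These results concern games defined on profiles, which include games defined on coalitions when the blocks form a partition. For overlapping blocks, Section 8 of \cite{ARS} also restricts values to the games that depend only on the union of a profile. We have not characterized the restrictions of two-step flow methods to that smaller domain.

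\begin{thebibliography}{99}

\bibitem{ADE} N.E. Aguilera, S.C. Di Marco, M.S. Escalante, The Shapley value for arbitrary families of coalitions, \emph{European Journal of Operational Research} 204 (2010), 125--138.

\bibitem{AAZ} M.J. Albizuri, J. Aurrecoechea, J.M. Zarzuelo, Configuration values: extensions of the coalitional Owen value, \emph{Games and Economic Behavior} 57 (2006), 1--17.

\bibitem{ARS} E. Algaba, E. R\'emila, P. Solal, Flow methods for cooperative games with generalized coalition configuration, arXiv:2411.13684 (2024).

\bibitem{Azoff} E.A. Azoff, On finite rank operators and preannihilators, \emph{Memoirs of the American Mathematical Society} 64 (1986), no.~357.

\bibitem{Besner} M. Besner, Harsanyi support levels solutions, \emph{Theory and Decision}, published online 2021; MPRA Paper 112681.

\bibitem{LG} F. Lange, M. Grabisch, Values on regular games under Kirchhoff's laws, \emph{Mathematical Social Sciences} 58 (2009), 322--340.

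\bibitem{LM} A. Levy, R.P. McLean, Weighted coalition structure values, \emph{Games and Economic Behavior} 1 (1989), 234--249.

\bibitem{McLean} R.P. McLean, Random order coalition structure values, \emph{International Journal of Game Theory} 20 (1991), 109--127.

\bibitem{Owen} G. Owen, Values of games with a priori unions, in: R. Henn, O. Moeschlin (eds.), \emph{Mathematical Economics and Game Theory}, Springer, 1977, 76--88.

\bibitem{Shehada} H.A. Shehada, Reflexivity of convex subsets of $L(H)$ and subspaces of $\ell^p$, \emph{International Journal of Mathematics and Mathematical Sciences} 14 (1991), 55--68.

\bibitem{Weber} R.J. Weber, Probabilistic values for games, in: A.E. Roth (ed.), \emph{The Shapley Value}, Cambridge University Press, 1988, 101--119.

\end{thebibliography}

\end{document}
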